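\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\newcommand{\BOX}{\rule{2mm}{2mm}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{theorem}[lemma]{THEOREM}
\newtheorem{cor}[lemma]{COROLLARY}
\newtheorem{definition}[lemma]{DEFINITION}

\numberwithin{equation}{section}

\begin{document}

\title{Double sections, dominating maps\\ and a level curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Up to a M\"obius transformation, the twice punctured sphere is uniformized
by the exponential function and the once punctured sphere by the identity.
Buzzard and Lu \cite{BL} proved that these uniformizations can be made to
depend holomorphically on a parameter in any noncompact Riemann surface,
even when the two punctures collide or are interchanged by monodromy.

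In this paper we give a short proof of their theorem. Its only global
analytic input is the classical Cousin, Weierstrass and interpolation
theorems on the base. We then deduce their normal form, their coordinate
invariant version and their version with prescribed jets.

The moving punctures are described as follows.

\begin{definition}
A double section over a Riemann surface $R$ is an analytic curve
$D\subset R\times\PP^1$, containing no fiber $\{z\}\times\PP^1$, such that
$D_z=\{w:(z,w)\in D\}$ consists of two points for generic $z$.
\end{definition}

The exclusion of whole fibers, which is plainly necessary, is tacit in
\cite{BL}. The main theorem is the following. We number it, and the four
statements after it, as in that paper.

\begin{theorem}\label{thm:dominate}
For every double section $D$ over a noncompact Riemann surface $R$ there is a
holomorphic map $F(z,w)=(z,H(z,w))$ from $R\times\CC$ to
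$(R\times\PP^1)\setminus D$ with the following form on the fibers.
When $D_z$ has two points, $H(z,w)=M_z(\exp(\lambda_z w))$ for a constant
$\lambda_z\neq0$ and a M\"obius transformation $M_z$ taking $\{0,\infty\}$
onto $D_z$. When $D_z$ has one point, $H(z,w)=M_z(w)$ for a M\"obius
transformation $M_z$ taking $\infty$ to that point.
\end{theorem}

The difficulty lies in finding a single section of the complement.

\begin{theorem}\label{thm:section}
For every double section $D$ over a noncompact Riemann surface $R$ there is a
holomorphic map $\sigma:R\to\PP^1$ with $\sigma(z)\notin D_z$ for all $z$.
\end{theorem}

Such a section also yields a normal form.

\begin{cor}\label{cor:normal}
If $R$ is noncompact, every double section over $R$ is carried to one of the
form $\{w^2=h(z)\}$, with $h$ holomorphic on $R$, by an automorphism of
$R\times\PP^1$ that preserves each fiber.
\end{cor}

Double sections of a holomorphic $\PP^1$ bundle are defined in the same way,
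and for these the base may be arbitrary.

\begin{theorem}\label{thm:bundle}
Let $D$ be a double section of a holomorphic $\PP^1$ bundle $p:P\to R$ over
any Riemann surface. A holomorphic section $\sigma$ disjoint from $D$
canonically determines a holomorphic line bundle $L$ over $R$ and a
holomorphic map $F:L\to P\setminus D$ over $R$ which sends the zero section
to $\sigma$ and restricts to a universal covering $L_z\to P_z\setminus D_z$
for every $z$. Such a section $\sigma$ exists if $R$ is noncompact.
\end{theorem}

Finally, jets can be prescribed along a discrete set of fibers.

\begin{theorem}\label{thm:jet}
Let $D$ be a double section over a noncompact Riemann surface $R$. At each
point $e$ of a discrete set $E\subset R$, let $P_e$ be a Laurent polynomial
in a local coordinate centered at $e$. Then there is a holomorphic map
$H:R\times\CC\to\PP^1$ with two properties. For $z\notin E$, the map
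$H(z,\cdot)$ has the form given in theorem~\ref{thm:dominate}. For $e\in E$
and $g$ holomorphic near $e$, the expansion of $H(z,g(z))$ at $e$ agrees with
$P_e$ through order $\deg P_e$.
\end{theorem}

When $R=\CC$ and $D$ is a union of two graphs, theorem~\ref{thm:section} goes
back to Rubel and Yang \cite{RY}. For the general case Buzzard and Lu give
two proofs. The first interpolates jets on the normalization of $D$, with
separate computations at the different kinds of special fiber. The second
builds the Jacobian fibration of a family of singular cubics, and glues local
sections by means of sheaf cohomology and a simplicial spine of $R$.
Bustinduy \cite[section 3]{Bu} later showed, for $R=\CC$, that
theorem~\ref{thm:dominate} follows from theorem~\ref{thm:section} by
integrating a vertical vector field that vanishes on $D$. He takes the
section from \cite{BL}.

We use this same flow to construct the section. Each of the constant
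sections $0$ and $\infty$ meets $D$ only over a discrete set, and we separate
the two sets by a level curve $\re f=r$ of a holomorphic function. Since
$\im f$ is strictly monotone along this curve, no component of it is a loop.
The time that the flow takes to carry $\infty$ to $0$ is therefore single
valued near the curve, and one Cousin splitting of this time glues the two
constants together. Gluing by translation in the fibers is an idea of Oka
that already appears in the second proof in \cite{BL}, and the flow is a
spray in the sense of Gromov \cite{Gro}. Our contribution is the reduction to
two constant sections and one level curve. With it, the singularities and
the monodromy of $D$ never have to be examined.

Section 2 proves theorems~\ref{thm:section} and~\ref{thm:dominate}, followed
by the normal form and the statement on jets. Section 3 proves
theorem~\ref{thm:bundle}, and section 4 compares the argument with other
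approaches. We do not revisit the application to fibered surfaces in
\cite[theorem 1.7]{BL}.

\section{Uniformizing the complement of a double section}

In this section $R$ is a connected noncompact Riemann surface. A discrete
subset of $R$ means one with no accumulation point in $R$; such a set is
countable. We use three classical facts \cite[\S26]{Fo}.
\begin{itemize}
\item[(C)] If $R$ is the union of two open sets, every holomorphic function
on their intersection is the difference of functions holomorphic on the two
sets.
\item[(W)] Every divisor on $R$ is the divisor of a meromorphic function.
\item[(I)] Given a discrete set, there is a meromorphic function, holomorphic
off the set, whose Laurent expansion at each point of the set is prescribed
through any finite order. In particular, a holomorphic function can take
arbitrary values on a discrete set.
\end{itemize}

\subsection{The flow in the fibers}

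We first recall why $D$ has a quadratic equation. Choose the coordinate
$w=x/y$ on $\PP^1$ so that $\infty\notin D_{z_0}$ for some $z_0$. Off a
discrete subset of $R$, the curve $D$ is locally the union of the graphs of
two holomorphic functions $w_1,w_2$. Their sum and product are meromorphic on
$R$. Indeed, near any point they are rational in the sum and product of the
functions $1/(w_j-\alpha)$, and these are bounded if $\alpha$ is not in the
fiber of $D$ over that point. Clearing the poles of $(w-w_1)(w-w_2)$ by (W),
we obtain holomorphic functions $a,b,c$ with no common zero such that
$$
D=\{(z,[x:y]):a(z)x^2+2b(z)xy+c(z)y^2=0\}.
$$
Put $h=b^2-ac$. Its zeros are the points where $D_z$ is a single point, and
they form a discrete set. Put also
$$
A=\begin{pmatrix} b&c\\-a&-b\end{pmatrix}.
$$
For a column vector $v$ with entries $x,y$ we have
\begin{equation}\label{eqn:A}
A^2=hI,\qquad \det(Av,v)=ax^2+2bxy+cy^2 .
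\end{equation}
Thus $D_z$ is the set of eigenlines of $A(z)$. Define
$$
\phi_z^t([v])=[\exp(tA(z))\,v],\qquad t\in\CC .
$$
This is holomorphic in $(z,t,[v])\in R\times\CC\times\PP^1$, and
$\phi_z^{s+t}=\phi_z^s\circ\phi_z^t$. Each $\phi_z^t$ is a M\"obius
transformation fixing the points of $D_z$, so it preserves
$\PP^1\setminus D_z$.

\begin{lemma}\label{lem:orbit}
If $[v]\notin D_z$, the map $t\mapsto\phi_z^t([v])$ has the form required of
$H(z,\cdot)$ in theorem~\ref{thm:dominate}.
\end{lemma}

\noindent{\bf Proof:} Suppose $h(z)=k^2\neq0$. Write $v=v_++v_-$ with
$A(z)v_\pm=\pm kv_\pm$. Both terms are nonzero because $v$ is not an
eigenvector. Then $\phi_z^t([v])=M(e^{2kt})$, where
$M(\zeta)=[\zeta v_++v_-]$ takes $0$ and $\infty$ to the two eigenlines.

Suppose $h(z)=0$. Then $A(z)^2=0$, so $\phi_z^t([v])=[v+tA(z)v]$. Since $v$
and $A(z)v$ are independent, this is a M\"obius transformation of $t$. It
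takes $\infty$ to the eigenline $[A(z)v]$. $\BOX$

\subsection{A section from two constants}

The next lemma contains all the topology that we need.

\begin{lemma}\label{lem:cover}
Let $Z\subset R$ be discrete, and let $S_0,S_\infty$ be disjoint nonempty
subsets of $Z$. Then $R$ is the union of open sets
$U_0\subset R\setminus S_0$ and $U_\infty\subset R\setminus S_\infty$ whose
intersection misses $Z$ and has simply connected components.
\end{lemma}

\noindent{\bf Proof:} By (I), there is a holomorphic function $f$ equal to
$1$ on $S_0$ and to $0$ on $S_\infty$. It is nonconstant, so it has only
countably many critical points. Hence we can choose $r\in(0,1)$ such that
$$
\Gamma=\{\re f=r\}
$$
contains no critical point of $f$ and no point of $Z$. Near each point of
$\Gamma$, the function $f$ is a local coordinate in which $\Gamma$ is a
vertical line. So $\Gamma$ is a closed one-dimensional submanifold of $R$ on
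which $\im f$ has no local maximum. No component of $\Gamma$ can then be a
circle, and each is diffeomorphic to $\RR$.

Let $W$ be an open tubular neighborhood of $\Gamma$ in $R\setminus Z$
\cite[chapter 4, \S5]{Hi}. It deformation retracts onto $\Gamma$, so its
components are simply connected. The sets
$$
U_0=\{\re f<r\}\cup W,\qquad U_\infty=\{\re f>r\}\cup W
$$
cover $R$, miss $S_0$ and $S_\infty$ respectively, and intersect in $W$.
$\BOX$

\bigskip
\noindent{\bf Proof of theorem~\ref{thm:section}:} The constant sections
$\infty$ and $0$ meet $D$ over
$$
S_\infty=\{a=0\}\qquad\mbox{and}\qquad S_0=\{c=0\}.
$$
The set $S_\infty$ is discrete because $a(z_0)\neq0$. The union of the sets
$D_z$ for $z\in S_\infty\cup\{z_0\}$ is thus countable, and after translating
$w$ by a constant we may assume that it does not contain $0$. Then $S_0$ is
discrete and disjoint from $S_\infty$. If either set is empty, a constant
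section proves the theorem. Otherwise we apply lemma~\ref{lem:cover} with
$Z=\{ach=0\}$, and put $W=U_0\cap U_\infty$.

The components of $W$ are simply connected, so on $W$ the nowhere vanishing
function $h$ has a holomorphic square root $k$. Since $(b-k)(b+k)=ac$ has no
zero on $W$, we can also choose there a holomorphic branch of
$$
\tau=\frac1{2k}\,\log\frac{b-k}{b+k}.
$$
By (\ref{eqn:A}), $\exp(\tau A)=\cosh(k\tau)I+k^{-1}\sinh(k\tau)A$. The upper
left entry of this matrix is
$$
\frac{(k+b)e^{k\tau}+(k-b)e^{-k\tau}}{2k}=0 .
$$
As $\infty=[1:0]$ and $0=[0:1]$, this says that
$\phi_z^{\tau(z)}(\infty)=0$ for $z\in W$.

By (C), write $\tau=t_\infty-t_0$ with $t_\infty$ holomorphic on $U_\infty$
and $t_0$ holomorphic on $U_0$. Define
$$
\sigma(z)=\begin{cases}
\phi_z^{t_\infty(z)}(\infty), & z\in U_\infty,\\[2pt]
\phi_z^{t_0(z)}(0), & z\in U_0 .
\end{cases}
$$
The two formulas agree on $W$, where
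$\phi_z^{t_\infty}(\infty)=\phi_z^{t_0}(\phi_z^{\tau}(\infty))=\phi_z^{t_0}(0)$.
So $\sigma$ is holomorphic on $R$. It avoids $D$, because $\infty\notin D_z$
on $U_\infty$, $0\notin D_z$ on $U_0$, and the flow preserves
$\PP^1\setminus D_z$. $\BOX$

\subsection{The dominating map and the normal form}

\noindent{\bf Proof of theorem~\ref{thm:dominate}:} With $\sigma$ as above,
set $H(z,w)=\phi_z^w(\sigma(z))$. This map is holomorphic on $R\times\CC$,
and lemma~\ref{lem:orbit} gives its form on every fiber. $\BOX$

\bigskip
\noindent{\bf Proof of corollary~\ref{cor:normal}:} By (W), we can write
$\sigma=[v]$ with $v:R\to\CC^2\setminus\{0\}$ holomorphic. Since $\sigma$
avoids $D$, the vectors $v$ and $Av$ form a basis at every point. In this
basis $A$ sends $(x,y)$ to $(hy,x)$, so its eigenlines are given by
$x^2=hy^2$. $\BOX$

\medskip
In these coordinates $\sigma=\infty$ and $H(z,w)=\sqrt h\,\coth(\sqrt h\,w)$,
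which is the formula found in \cite{BL}.

\subsection{Prescribed jets}

Here we follow the rescaling argument of \cite[section 2.3]{BL}.

\bigskip
\noindent{\bf Proof of theorem~\ref{thm:jet}:} By (I), choose a meromorphic
function $\psi$, holomorphic off $E$, which agrees with each $P_e$ through
order $\deg P_e$ and satisfies $\psi(z_1)\notin D_{z_1}$ at some point
$z_1\notin E$. Then $m=a\psi^2+2b\psi+c$ is not identically zero. By (W),
choose a holomorphic function $\rho$ that vanishes exactly on $E$. We take
its order at each $e$ greater than $\deg P_e$, and so large that $a\rho^2/m$
and $(a\psi+b)\rho/m$ vanish at $e$.

The substitution $w=\psi+\rho u$ is biholomorphic over $R\setminus E$, and it
turns the equation of $D$ into
$$
a\rho^2u^2+2(a\psi+b)\rho\,u+m=0 .
$$
Divide by a meromorphic function whose divisor is the part of the divisor of
$m$ supported on $E$. The result defines a double section $D'$ over $R$ with
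$D'_e=\{\infty\}$ for all $e\in E$. Let $H'$ be the map given by
theorem~\ref{thm:dominate} for $D'$, and put $H=\psi+\rho H'$.

For $z\notin E$, the map $H(z,\cdot)$ is $H'(z,\cdot)$ followed by a M\"obius
transformation taking $D'_z$ to $D_z$, so it has the required form. Near
$\{e\}\times\CC$ the map $H'$ is finite, so $\rho H'$ is a holomorphic
function vanishing on $\{e\}\times\CC$ to order greater than $\deg P_e$. This
gives the required expansions. It also shows that $H$ is a holomorphic map to
$\PP^1$ there; if $\psi$ has a pole at $e$, use
$1/H=\psi^{-1}/(1+\psi^{-1}\rho H')$. $\BOX$

\section{The tangent bundle route}

In this section $R$ is any Riemann surface. The vertical tangent bundle along
the section takes the place of the Jacobian fibration.

\bigskip
\noindent{\bf Proof of theorem~\ref{thm:bundle}:} Let $L$ be the pullback by
$\sigma$ of the vertical tangent bundle of $p$, so that
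$L_z=T_{\sigma(z)}P_z$. The curve $P_z\setminus D_z$ is isomorphic to $\CC$ or
$\CC^*$, and any two holomorphic coverings of it by a complex line differ by
an affine map. Hence there is exactly one holomorphic covering
$$
F_z:L_z\to P_z\setminus D_z
$$
with $F_z(0)=\sigma(z)$ whose derivative at $0$ is the identity. This defines
$L$ and $F$ without any choices.

To see that $F$ is holomorphic, work over a disk on which $P$ is trivial, and
let $G(z,t)=\phi_z^t(\sigma(z))$ as in section 2.1. By lemma~\ref{lem:orbit},
each $G(z,\cdot)$ is a covering of $P_z\setminus D_z$. So
$\xi(z)=\frac{\partial G}{\partial t}(z,0)$ is a nowhere vanishing
holomorphic section of $L$ over the disk, and uniqueness gives
$F_z(t\xi(z))=G(z,t)$. Thus $F$ is holomorphic.

Finally, over a noncompact Riemann surface every holomorphic fiber bundle
whose structure group is a connected complex Lie group is trivial \cite{Gra}.
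This fact, also used in \cite{BL}, reduces the last assertion to
theorem~\ref{thm:section}. $\BOX$

\medskip
Any other pair $(L',F')$ with the stated properties is identified with
$(L,F)$ by the derivative of $F'$ along the zero section. In particular, we
have recovered the pair constructed in \cite{BL}.

\section{Further remarks}

Theorem~\ref{thm:section} can also be obtained from general theorems, in
which case the work is done by the theorem quoted. Guralnick \cite{Gu} proved
that holomorphic matrices on a noncompact Riemann surface which are locally
holomorphically similar are globally so. Applied to $A$ and its companion
matrix, this gives the section. His proof goes through matrices over Bezout
rings, and the later proof of Leiterer \cite{Le} uses the Oka principle of
Forster and Ramspott and an exhaustion by bumps. The Oka principle of
\cite{Gro} reduces the problem to finding a continuous section. One can also
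observe that a linear form $\alpha(z)x+\beta(z)y$ with no zero on $D$ amounts
to a trivialization of ${\cal O}(1)$ on $D$, and appeal to the theory of line
bundles on singular Stein curves. The proof in section 2.2 needs no
normalization, no cohomology of a singular curve and no Oka principle.

The number two is essential because a nonzero holomorphic vector field on
$\PP^1$ has at most two zeros. For three moving points there is no flow to
glue with, and \cite[section 5]{BL} gives a triple section over $\CC$ that no
holomorphic section avoids.

\end{document}
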